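\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\F{\mathcal F}
\def\T{\mathcal T}
\def\cov{\operatorname{cov}}
\def\var{\operatorname{var}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Exact dependence rates in Donsker's theorem\\ for $\phi$-, $\beta$- and $\alpha$-dependent stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which rates of decay of the Dedecker--Prieur coefficients $\phi(k)$, $\beta(k)$ and $\alpha(k)$ guarantee Donsker's theorem for the empirical distribution function of a stationary ergodic sequence. For each coefficient, a monotone rate guarantees the theorem if and only if an explicit series converges. The critical rates are $k^{-1/2}(\log k)^{-3/2}$, $k^{-1}(\log k)^{-2}$ and $k^{-1}(\log k)^{-3}$, respectively. The first two criteria hold in every dimension and the third holds on the line. In particular, summable $\beta$-dependence, unlike summable absolute regularity, does not imply tightness. For reversible Markov chains, decay of the autocovariances of indicators at rate $k^{-a}$ is shown to guarantee the theorem exactly when $a>3/2$.
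\end{abstract}

\section{Introduction}

Goodness-of-fit tests, confidence bands and change-point procedures for the marginal law of a time series rest on the weak convergence of its empirical process in the uniform norm. Consider a stationary ergodic sequence $\{X_i,\, i\in\Z\}$ in $\R^d$ with distribution function (d.f.) $F$, adapted to a stationary filtration $\{\F_i\}$, and put
$$
S_n(t)\ :=\ \sum_{i=1}^n\big(\1(X_i\le t)-F(t)\big),\qquad t\in\R^d .
$$
We say that {\it Donsker's theorem holds} if $n^{-1/2}S_{\lfloor ns\rfloor}(t)$ converges weakly in $\ell^\infty([0,1]\times\R^d)$ to a tight centered Gaussian process. Rio proved the empirical central limit theorem for absolutely regular sequences with summable coefficients \cite{Rio98}, and for strongly mixing sequences with rate $O(k^{-a})$, $a>1$ \cite[Theorem~7.2]{Rio00}.

Many simple models are not mixing, among them some AR(1) processes with discrete innovations and the Markov chains associated with expanding maps. To cover them, Dedecker and Prieur \cite{DP05} introduced coefficients which involve only the conditional d.f.\ of one future observation. With $b_k:=\sup_t|\P(X_k\le t\,|\,\F_0)-F(t)|$, these are
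\begin{equation}\label{coef}
\phi(k):=\|b_k\|_\infty,\qquad \beta(k):=\E b_k,\qquad \alpha(k):=\sup_t\E\big|\P(X_k\le t\,|\,\F_0)-F(t)\big| .
\end{equation}
They yield limit theorems for the empirical process in $L^p$, $p<\infty$, see \cite{Cuny17,DM07}. In the uniform norm, the available results mostly use larger coefficients, which control the conditional law of {\it pairs} of future observations. Dedecker and Prieur \cite{DP07} assumed, for instance, that the two-point coefficient satisfies $\beta_2(k)=O(k^{-2d-\delta})$ for some $\delta>0$. For $d=1$, Dedecker \cite{Ded10} weakened this to $\beta_2(k)=O(k^{-1-\delta})$, and showed that an intermittent map at the boundary of this condition needs the normalization $\sqrt{n\log n}$. Dedecker et al.\ \cite{DMR13} obtained a strong approximation under the same condition. For the one-point coefficients, the sufficient condition $\sum_k\phi(k)<\infty$ of Dedecker and Prieur is discussed in \cite{Wu04}.

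This leaves the question of how fast the coefficients \eqref{coef} themselves have to decay. If $\sum_k\alpha(k)<\infty$, the finite-dimensional distributions converge \cite{DR00}, so the absolutely regular case suggests that $\sum_k\beta(k)<\infty$ should be enough. To our knowledge this has not been decided, and the exact rate has not been found for any of the three coefficients.

We settle the question, for $\phi$ and $\beta$ in every dimension and for $\alpha$ on the line. Let $u_k\ge0$ be nonincreasing. We prove that the bound $\phi(k)\le u_k$, $\beta(k)\le u_k$ or $\alpha(k)\le u_k$ guarantees Donsker's theorem if and only if, respectively,
\begin{eqnarray}
\sum_{k\ge2}u_k\Big(\frac{\log k}{k}\Big)^{1/2}&<&\infty,\label{Cphi}\\
\sum_{k\ge2}\frac1{k\sqrt{\log k}}\Big(\sum_{j\ge k}u_j\Big)^{1/2}&<&\infty,\label{Cbeta}\\
\sum_{k\ge2}\Big(\frac{u_k\log k}{k}\Big)^{1/2}&<&\infty.\label{Calpha}
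\end{eqnarray}
Thus no information about pairs is needed, but summability is not enough. Condition \eqref{Cbeta} has the form of the Salem--Zygmund condition for continuity of random Fourier series \cite{SZ54}.

Section 2 states a maximal inequality for averaged conditional d.f.s, and Section 3 derives from it the sufficiency of \eqref{Cphi}--\eqref{Calpha}. Their necessity is the subject of Section 4. In Section 5 we find the critical covariance exponent for reversible Markov chains. Two auxiliary statements are proved in the Appendix.

Throughout, $C$ denotes a finite constant, not necessarily the same at each occurrence. Inequalities between vectors are coordinatewise, $\|\cdot\|_p$ is the norm of $L^p(\P)$, and $|f|_\infty:=\sup_t|f(t)|$. We put $q_l:=2^{2^l}$, $l\ge0$.

\section{A maximal inequality for conditional distribution functions}

We work under the following conditions.

\smallskip
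\noi{\bf Assumption A$_1$}\ \ $X_i=X_0\circ T^i$ and $\F_i=T^{-i}\F_0$, where $T$ is an ergodic invertible measure-preserving transformation, $\F_0\subset\F_1$, and $X_0$ is $\F_0$-measurable.

\smallskip
\noi{\bf Assumption A$_2$}\ \ Each coordinate of $X_0$ is uniformly distributed on $[0,1]$.

\begin{rem}\label{rem:unif}{\rm
Assumption A$_2$ is no restriction. Let $F_1,\ldots,F_d$ be the marginal d.f.s. Adjoin an independent i.i.d.\ sequence $V_i$, uniform on $(0,1)^d$, to the probability space and to the filtration; this preserves ergodicity. The usual distributional transform
$$
U_{i,j}\ :=\ (1-V_{i,j})F_j(X_{i,j}-)+V_{i,j}F_j(X_{i,j}),\qquad 1\le j\le d,
$$
satisfies A$_2$, and almost surely $X_i\le t$ if and only if $U_i\le(F_1(t_1),\ldots,F_d(t_d))$. Donsker's theorem for $\{U_i\}$ therefore implies the theorem for $\{X_i\}$. The function $x\mapsto\P(U_k\le s\,|\,X_k=x)$ is a convex combination of monotone limits of indicators $\1(x\le t)$. Hence the transform increases neither $b_k$ nor $\sup_t\|\P(X_k\le t\,|\,\F_0)-F(t)\|_p$, for $k\ge1$ and $p\ge1$.}
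\end{rem}

If $G$ is a d.f.\ on $[0,1]$ and $G(t)-t=b>0$, then $t+b\le1$ and $G(s)-s\ge b-(s-t)$ on $[t,t+b]$. Negative deviations are treated symmetrically. So for $d=1$, under A$_2$,
\begin{equation}\label{interp}
\E b_k^{p+1}\ \le\ (p+1)\sup_t\E\big|\P(X_k\le t\,|\,\F_0)-t\big|^p,\qquad p\ge1 .
\end{equation}

Write $Qh:=\E(h\circ T\,|\,\F_0)$ for $\F_0$-measurable $h$, and $e(t):=\1(X_0\le t)-F(t)$. For an integer $q\ge1$ define
$$
A_q(t)\ :=\ \frac1q\sum_{j=1}^qQ^je(t),\qquad R^q_m(t)\ :=\ \sum_{i=0}^{m-1}A_q(t)\circ T^i,
$$
and let $\eta(q):=\eta_1(q)\wedge\eta_2(q)$, where
$$
\eta_1(q)\ :=\ \sum_{k\ge1}\frac{\|b_k\|_2}{\sqrt{k\vee q}},\qquad
\eta_2(q)\ :=\ \Big(\sum_{k\ge1}\Big(1\wedge\frac kq\Big)\beta(k)\Big)^{1/2}.
$$

\begin{prop}\label{prop:max}
Let Assumption A$_1$ hold. For every finite set $\T\subset\R^d$ with $|\T|\ge3$ and all $n,q\ge1$,
$$
\Big\|\max_{m\le n}\max_{t\in\T}|R^q_m(t)|\Big\|_2\ \le\ C\,\eta(q)\sqrt{n\log|\T|},
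$$
where $C$ is an absolute constant.
\end{prop}

\noi{\sc Proof.} This is given in the Appendix.

\section{Weak convergence of the empirical process}

\begin{thm}\label{thm:suff}
Let Assumption A$_1$ hold, together with one of the following conditions:

\smallskip
{\rm (i)} $u_k=\|b_k\|_2$ satisfies \eqref{Cphi}, which is the case if $u_k=\phi(k)$ does;

{\rm (ii)} $u_k=\beta(k)$ satisfies \eqref{Cbeta};

{\rm (iii)} $d=1$ and $u_k=\alpha(k)$ satisfies \eqref{Calpha}.

\smallskip
\noi Then $\Gamma(t,t'):=\lim_n n^{-1}\cov(S_n(t),S_n(t'))$ exists, and Donsker's theorem holds with limit covariance $(s\wedge s')\,\Gamma(t,t')$.
\end{thm}

\noi{\sc Proof.} By Remark \ref{rem:unif} we may assume A$_2$ and take $t\in[0,1]^d$. We first check that
\begin{equation}\label{key}
\sum_{l\ge0}2^{l/2}\eta(q_l)\ <\ \infty .
\end{equation}
Under (i), this follows from $\sum_l2^{l/2}(k\vee q_l)^{-1/2}\le C(k^{-1}\log(k+1))^{1/2}$. Condition (iii) implies (i), because $\|b_k\|_2^2\le2\alpha(k)$ by \eqref{interp}. For (ii), note that the sum of $1/(k\sqrt{\log k})$ over $q_l\le k<q_{l+1}$ is of exact order $2^{l/2}$. Hence \eqref{Cbeta} is equivalent to
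\begin{equation}\label{Cbeta2}
\sum_{l\ge0}2^{l/2}\Big(\sum_{j\ge q_l}u_j\Big)^{1/2}\ <\ \infty .
\end{equation}
Since $q_l=q_{l-1}^2$, we have $\eta_2(q_l)^2\le q_{l-1}^{-1}\sum_{j\ge1}\beta(j)+\sum_{j\ge q_{l-1}}\beta(j)$, and \eqref{key} follows.

\smallskip
\noi{\it Step 1: martingale approximation.} We use the averaged approximation of Gordin and Peligrad \cite{GP11}. Put
$$
\theta^q(t):=\sum_{j=0}^{q-1}\Big(1-\frac jq\Big)Q^je(t),\qquad
D^q(t):=\theta^q(t)-\E(\theta^q(t)\,|\,\F_{-1}),\qquad M^q_m(t):=\sum_{i=1}^mD^q(t)\circ T^i .
$$
Then $\theta^q-Q\theta^q=e-A_q$, $|\theta^q|\le q$ and $|A_q|\le1$. Summing along $T$ gives
\begin{equation}\label{dec}
|S_m(t)-M^q_m(t)-R^q_m(t)|\ \le\ 4q .
\end{equation}
Fix $t$. By Proposition \ref{prop:max},
$$
\Big\|\max_{m\le n}|S_m(t)-M^q_m(t)|\Big\|_2\ \le\ C\eta(q)\sqrt n+4q .
$$
Moreover, $\|M_n^q(t)-M_n^{q'}(t)\|_2=\sqrt n\,\|D^q(t)-D^{q'}(t)\|_2$ and $\eta(q_l)\to0$. Therefore $D^{q_l}(t)$ is a Cauchy sequence in $L^2$. Its limit $D(t)$ is a martingale difference, and Doob's inequality gives
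$$
\Big\|\max_{m\le n}\Big|S_m(t)-\sum_{i=1}^mD(t)\circ T^i\Big|\Big\|_2\ =\ o(\sqrt n).
$$
Thus $\Gamma(t,t')=\E D(t)D(t')$. The invariance principle for stationary ergodic martingale differences now yields the asserted convergence when $t$ is restricted to any finite set.

\smallskip
\noi{\it Step 2: increments on a grid.} Let $\delta_l:=q_l^{-4}$ and $\T_l:=\{0,\delta_l,2\delta_l,\ldots,1\}^d$. Let ${\cal P}_l$ be the set of pairs $t'\le t$ in $\T_{l+1}$ whose coordinates differ by at most $\delta_l$. Both $\log|\T_{l+1}|$ and $\log|{\cal P}_l|$ are at most $C2^l$. We claim that
$$
\omega_l\ :=\ \max_{m\le n}\max_{(t',t)\in{\cal P}_l}|S_m(t)-S_m(t')|
$$
satisfies
\begin{equation}\label{osc}
\E\omega_l\ \le\ C\sqrt n\,\big(2^lq_l^{-1/2}+2^{l/2}\eta(q_l)\big)\qquad\text{whenever }q_l^6\le n .
\end{equation}

Write $q=q_l$, fix $(t',t)\in{\cal P}_l$, and put $g:=\1(X_0\le t)-\1(X_0\le t')$. Then $0\le g\le1$ and $\E g\le d\delta_l$. The martingale $M_m:=M^q_m(t)-M^q_m(t')$ has increments $h\circ T^i-\E(h\circ T^i\,|\,\F_{i-1})$, where $h:=\sum_{j=0}^{q-1}(1-j/q)Q^jg$ takes values in $[0,q]$. These increments are bounded by $q$, and their conditional variances are at most $Q(h^2)\circ T^{i-1}$. Now
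$$
Q(h^2)\ \le\ q\,Qh\ \le\ q\sum_{j=1}^qQ^jg\ =\ q^2\big(\E g+A_q(t)-A_q(t')\big).
$$
So the predictable variation of $M$ is controlled by the same process $R^q$ that appears in \eqref{dec}:
$$
\langle M\rangle_n\ \le\ q^2\big(nd\delta_l+R^q_n(t)-R^q_n(t')\big).
$$
By Proposition \ref{prop:max}, \eqref{key} and $q^6\le n$,
$$
\E\max_{{\cal P}_l}\langle M\rangle_n\ \le\ C(nq^{-2}+q^2\sqrt n)\ \le\ Cn/q .
$$

Take $\lambda:=\sqrt{q/n}\le1/q$. Since ${\rm e}^x\le1+x+x^2$ for $|x|\le1$, the processes $\exp(\pm\lambda M_m-\lambda^2\langle M\rangle_m)$ are supermartingales. Hence the maximum of $\lambda|M_m|-\lambda^2\langle M\rangle_m$ over $m\le n$ and over ${\cal P}_l$ exceeds $x$ with probability at most $2|{\cal P}_l|{\rm e}^{-x}$. Consequently,
$$
\E\max_{{\cal P}_l}\max_{m\le n}|M_m|\ \le\ \frac{1+\log(2|{\cal P}_l|)}{\lambda}+\frac{C\lambda n}{q}\ \le\ C2^l\sqrt{n/q}.
$$
Combining this with \eqref{dec}, Proposition \ref{prop:max} and $q\le q^{-2}\sqrt n$ proves \eqref{osc}.

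\smallskip
\noi{\it Step 3: tightness.} Let $\pi_lt$ be $t$ rounded down to $\T_l$. Let $l_n$ be the largest $l$ with $q_l^6\le n$, so that $\delta_{l_n+1}<n^{-2/3}$. If $\underline t$ and $\overline t$ are $t$ rounded down and up to $\T_{l_n+1}$, then monotonicity gives
$$
S_m(\underline t)-dn^{1/3}\ \le\ S_m(t)\ \le\ S_m(\overline t)+dn^{1/3},\qquad m\le n .
$$
We have $(\underline t,\overline t)\in{\cal P}_{l_n}$ and $(\pi_lt,\pi_{l+1}t)\in{\cal P}_l$. Hence, for $l_0\le l_n$,
$$
\max_{m\le n}\sup_t|S_m(t)-S_m(\pi_{l_0}t)|\ \le\ 2\sum_{l=l_0}^{l_n}\omega_l+dn^{1/3}.
$$
By \eqref{osc} and \eqref{key}, the expectation of the right-hand side, divided by $\sqrt n$, tends to zero when first $n\to\infty$ and then $l_0\to\infty$. For each $l_0$, the process $n^{-1/2}S_{\lfloor ns\rfloor}(\pi_{l_0}t)$ converges weakly by Step 1. This gives asymptotic tightness and completes the proof, see \cite[Theorems 1.5.4 and 1.5.6]{VW96}. \hfill$\Box$

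\section{Necessity of the rate conditions}

\begin{thm}\label{thm:nec}
Let $\gamma$ be one of $\phi,\beta,\alpha$, and let $u_k\ge0$ be a nonincreasing sequence for which the corresponding series \eqref{Cphi}, \eqref{Cbeta} or \eqref{Calpha} diverges. Then there is a real-valued sequence satisfying A$_1$ and A$_2$ such that $\gamma(k)\le u_k$ for all $k\ge1$ and
\begin{equation}\label{fail}
\limsup_{n\to\infty}\P\big(|S_n|_\infty>x\sqrt n\big)\ \ge\ 1/2\qquad\text{for every }x>0 .
\end{equation}
\end{thm}

The sequence will be a mixture of components, each of which produces a large supremum at one sample size. Superscripts $(m)$ refer to the $m$th component.

\smallskip
\noi{\bf Assumption B}\ \ $\{X_i^{(m)}\}$, $m\ge1$, together with their filtrations, are independent real-valued stationary sequences satisfying A$_2$, and:

\smallskip
(B1) the $m$th sequence and its filtration are stationary functions of an i.i.d.\ sequence and of an independent phase, which is uniform on $\Z/N_m\Z$ and advances by one at each time step; the integers $N_m\ge1$ are pairwise coprime;

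(B2) $\var S_n^{(m)}(t)\le C_0n$ for all $m,n,t$, with a single constant $C_0$;

(B3) for each $m$ there is $n_m$ such that $\P(|S^{(m)}_{n_m}|_\infty>4^m\sqrt{n_m})\ge1/2$.

\begin{lemma}\label{lem:mix}
Let Assumption B hold. Let $\nu_i$ be i.i.d., independent of all the components, with $\P(\nu_i=m)=2^{-m}$, $m\ge1$. Then $X_i:=X_i^{(\nu_i)}$ satisfies A$_1$, A$_2$ and \eqref{fail}. For $k\ge1$ and $\gamma\in\{\phi,\beta,\alpha\}$ we have $\gamma(k)\le\sup_m\gamma^{(m)}(k)$, and
\begin{equation}\label{covmix}
\cov\big(\1(X_0\le t),\1(X_k\le t)\big)\ =\ \sum_m4^{-m}\cov\big(\1(X^{(m)}_0\le t),\1(X^{(m)}_k\le t)\big).
\end{equation}
\end{lemma}

\noi{\sc Proof.} This is given in the Appendix.
\medskip

For $\beta$ and $\alpha$ we let the past steer the location of the future fluctuations. The same bisection idea shows that half-lines do not obey a uniform martingale law of large numbers, cf.\ \cite{RST15}. Here it has to be carried out within a stationary sequence whose conditional d.f.s stay close to the marginal one.

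Call a pair $(\kappa,h)$ a {\it pulse of length} $L$ if $\kappa\ge0$ and $h=(h_1,\ldots,h_L)\in[0,1/2]^L$. The number $\kappa$ will be its frequency and $h$ its profile.

\begin{prop}\label{prop:zoom}
Let ${\cal H}_j$, $j\ge1$, be finite collections of pulses, and put $\sigma_j^2:=\sum_{{\cal H}_j}\kappa(\sum_sh_s)^2$. Suppose that
\begin{equation}\label{budget}
\sum_j4^j\sum_{{\cal H}_j}\kappa L\ \le\ \frac12\qquad\text{and}\qquad\sum_j\sigma_j=\infty .
\end{equation}
Then there is a sequence satisfying A$_1$, A$_2$ and \eqref{fail} such that, for $k\ge1$,
\begin{equation}\label{zoomcoef}
\beta(k)\le2\sum_j\sum_{{\cal H}_j}\kappa\sum_{s>k}h_s,\qquad
\alpha(k)\le8\sum_j\sum_{{\cal H}_j}\kappa\sum_{s>k}h_s(h_s+4^{-j}).
\end{equation}
\end{prop}

\noi{\sc Proof.} By Lemma \ref{lem:mix}, it suffices to construct components which satisfy Assumption B and \eqref{zoomcoef}. Fix $m$ and a large number $H$. Decreasing the frequencies only improves \eqref{zoomcoef}. We may therefore keep finitely many collections ${\cal H}_1,\ldots,{\cal H}_J$ and assume
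\begin{equation}\label{norm}
\sum_{j\le J}\sigma_j^2\le1,\qquad\sum_{j\le J}\sigma_j\ge H .
\end{equation}
Indeed, first reduce the frequencies so that $\sigma_j$ becomes $\sigma_j\wedge1$. Then choose $J$ with $\Sigma:=\sum_{j\le J}\sigma_j\ge H^2$, and divide all frequencies by $\Sigma$.

\smallskip
\noi{\it Construction.} Let $p_j:=4^{-j}/2$. Time is divided into independent, identically constructed {\it epochs} of length $N$, whose boundaries are shifted by a uniform phase. An epoch consists of stages $1,\ldots,J$, in this order, followed by an idle period. Stage $j$ contains $\lfloor N\kappa/p_j\rfloor$ {\it blocks} of length $L$ for each pulse in ${\cal H}_j$. The stages fit into the epoch by \eqref{budget}.

Each block of stage $j$ carries an independent variable $\zeta$, equal to $1$ with probability $p_j$ and to $-p_j/(1-p_j)$ otherwise. Thus
$$
\E\zeta=0,\qquad\E|\zeta|=2p_j,\qquad\E\zeta^2=p_j/(1-p_j)\le2p_j .
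$$
Let $Z_j$ be the sum of $\zeta\sum_sh_s$ over the blocks of stage $j$ of the epoch. The epoch also carries an independent variable $V$, uniform on $[0,1/4]$. Put $I_1:=[V,V+1/4]$. Let $I_{j+1}$ be the rightmost quarter of $I_j$ if $Z_j>0$, and the leftmost quarter otherwise. Then $I_j$ has length $4^{-j}$ and is determined before stage $j$ begins. Write $I_j^\circ$ for its middle half and $r_j\le1/2$ for its right endpoint.

Given the phase and all the variables $V$ and $\zeta$, the observations are independent. They are uniform in the idle periods. At the $s$th time of a block of stage $j$, the observation has density
$$
1+\zeta\big(2\cdot4^jh_s\1_{I_j^\circ}-\1_{(r_j,\,r_j+h_s]}\big)\qquad\text{on }[0,1].
$$
This function integrates to one, and it is nonnegative because $-4^{-j}\le\zeta\le1$ and $h_s\le1/2$. The corresponding d.f.\ is $t+\zeta\Lambda_{j,s}(t)$, where $0\le\Lambda_{j,s}\le h_s$. The function $\Lambda_{j,s}$ vanishes outside $I_j\cup(r_j,r_j+h_s]$ and on the leftmost quarter of $I_j$. It equals $h_s$ on the rightmost quarter. Since $\zeta$ is centered and independent of $I_j$, Assumption A$_2$ holds.

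We draw $V$ at the first time of its epoch and $\zeta$ at the first time of its block. Let $\F_i$ be generated by the phase and everything drawn up to time $i$. Then (B1) holds if $N=N_m$ is a prime larger than $N_{m-1}$.

\smallskip
\noi{\it The coefficients.} Let $k\ge1$ be the $s$th time of a block of stage $j$. If $s\le k$, the block begins after time $0$. Given the phase, its $\zeta$ is then independent of $\F_0$ and $I_j$ jointly, so $\P(X_k\le t\,|\,\F_0)=t$. The same equality holds at idle times. If $s>k$, then
$$
\P(X_k\le t\,|\,\F_0)-t\ =\ \zeta\Lambda_{j,s}(t).
$$
The probability that $k$ is the $s$th time of a block belonging to a given pulse is at most $\kappa/p_j$. This gives the first bound in \eqref{zoomcoef}. Since $I_j-V$ is independent of $V$, for fixed $t$ we have $\Lambda_{j,s}(t)\ne0$ with probability at most $4(h_s+4^{-j})$. This gives the second bound.

Given the phase, indicators $\1(X_i\le t)$ at distinct times are uncorrelated unless the times lie in the same block. At positions $s\ne s'$ of one block, their covariance lies between $0$ and $2p_jh_sh_{s'}$. By \eqref{norm},
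$$
\sum_{k\in\Z}\big|\cov(\1(X_0\le t),\1(X_k\le t))\big|\ \le\ 1+2\sum_j\sigma_j^2\ \le\ 3,
$$
which proves (B2). In the same way, given the phase, the sum of the centered indicators over any subset of one epoch has second moment at most $3N$.

\smallskip
\noi{\it The supremum.} Take $n=2N$. The times $1,\ldots,n$ contain a complete epoch and meet at most two others. Let $t^*$ be the midpoint of the interval $I_{J+1}$ of the first complete epoch. By the choice of the intervals, $\Lambda_{j,s}(t^*)=h_s\1(Z_j>0)$ throughout that epoch. Given its variables $V$ and $\zeta$, the contribution of the epoch to $S_n(t^*)$ thus has mean $\sum_jZ_j^+$ and variance at most $N$. Given the phase, the other epochs are independent of it. Therefore
$$
\E\Big(S_n(t^*)-\sum_{j\le J}Z_j^+\Big)^2\ \le\ 7N .
$$
As $N\to\infty$, the variables $N^{-1/2}Z_j$ converge jointly to independent centered normal variables with variances $\sigma_j^2/(1-p_j)$. By \eqref{norm}, the sum of the positive parts of these limits has mean at least $H/\sqrt{2\pi}$ and variance at most $2$. Chebyshev's inequality gives (B3) when first $H$ and then the prime $N$ are large enough. \hfill$\Box$

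\medskip
\noi{\sc Proof of Theorem \ref{thm:nec}.} If $u_k$ does not tend to zero, replace it by $u_k\wedge k^{-1/2}$, for which all three series diverge. So assume $u_k\to0$ and put $w_r:=u_{2^r}-u_{2^{r+1}}$, $r\ge0$. Then
\begin{equation}\label{w}
u_{2^r}=\sum_{r'\ge r}w_{r'},\qquad\sum_{r:\,2^r>k}w_r\le u_k .
\end{equation}
Let $v_r:=1\wedge(2^rw_r)$, $G_l:=\{r:\,2^l\le r<2^{l+1}\}$ and $c:=1/6$.

\smallskip
\noi{\bf Case $\gamma=\beta$.} By \eqref{w}, $\sum_{j\ge q_l}u_j\le2\sum_{r\ge2^l}2^rw_r$. Since the series \eqref{Cbeta2} diverges, so does $\sum_l2^{l/2}(\sum_{r\in G_l}2^rw_r)^{1/2}$. Truncation at $1$ either changes finitely many terms or leaves infinitely many terms of size at least $1$. Hence
\begin{equation}\label{divb}
\sum_l2^{l/2}\Big(\sum_{r\in G_l}v_r\Big)^{1/2}\ =\ \infty .
\end{equation}
Let ${\cal H}_j$ contain one pulse for each $r$ with $4j\le r<16j$, namely
$$
L=2^r,\qquad h_1=\cdots=h_L=1/2,\qquad\kappa=c\,4^{-r}v_r/j .
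$$
Then $4^j\sum_{{\cal H}_j}\kappa L\le2c\,4^{-j}$ and $\sigma_j^2=c(4j)^{-1}\sum_{4j\le r<16j}v_r$. For each of the $2^{l-3}$ indices $j$ with $2^{l-3}\le j<2^{l-2}$, this gives $\sigma_j^2\ge c2^{-l}\sum_{r\in G_l}v_r$. So \eqref{budget} follows from \eqref{divb}. Finally, by \eqref{zoomcoef} and \eqref{w},
$$
\beta(k)\ \le\ c\sum_{r:\,2^r>k}w_r\sum_{r/16<j\le r/4}\frac1j\ \le\ 4cu_k\ \le\ u_k .
$$

\smallskip
\noi{\bf Case $\gamma=\alpha$.} By \eqref{w}, the series \eqref{Calpha} is at most
$$
C\sum_r\sqrt{(r+1)2^r}\sum_{r'\ge r}\sqrt{w_{r'}}\ \le\ C\sum_r\sqrt{(r+1)2^rw_r}.
$$
Thus $\sum_r\sqrt{rv_r}=\infty$. Put $\varepsilon_r:=\sqrt{v_r}$ if $\sqrt{v_r}\ge2^{-r/6}$, and $\varepsilon_r:=0$ otherwise. Then still $\sum_r\sqrt r\,\varepsilon_r=\infty$. Let ${\cal H}_j$ consist of the single pulse with $L=2^{6j}$, $\kappa=c\,2^{-10j}/j$ and
$$
h_s=2^{5j-r-1}\varepsilon_r\quad\text{for }2^{r-1}<s\le2^r,\ \ 5j\le r\le6j,\qquad h_s=0\quad\text{for }s\le2^{5j-1}.
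$$
Here $4^j\kappa L\le c\,4^{-j}$ and $\sigma_j=\frac14\sqrt{c/j}\,\sum_{r=5j}^{6j}\varepsilon_r$. Each large $r$ belongs to $[5j,6j]$ for at least $r/60$ indices $j$, so \eqref{budget} holds. A nonzero $h_s$ is at least $4^{-j}/2$, whence $h_s(h_s+4^{-j})\le3h_s^2$. Moreover,
$$
\kappa\sum_{2^{r-1}<s\le2^r}h_s^2\ =\ \frac{c}{8j}\,2^{-r}\varepsilon_r^2\ \le\ \frac{c\,w_r}{8j}.
$$
Therefore
$$
\alpha(k)\ \le\ 3c\sum_{r:\,2^r>k}w_r\sum_{r/6\le j\le r/5}\frac1j\ \le\ 6cu_k\ =\ u_k .
$$

\smallskip
\noi{\bf Case $\gamma=\phi$.} Rare pulses are of no use under a bound in $L^\infty$, so we construct the components of Assumption B differently. Put $\mu_l:=\sum_{r\in G_l}2^{r/2}w_r$. By \eqref{w}, the series \eqref{Cphi} is at most $C\sum_r\sqrt{r+1}\,2^{r/2}w_r$, so $\sum_l2^{l/2}\mu_l=\infty$. Decreasing the $w_r$, we may keep this divergence and the inequality in \eqref{w}, and assume $\mu_l\le2^{-l/2}$.

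Let ${\cal I}_l$ be the family of dyadic subintervals of $[0,1]$ of length $a_l:=2^{-2^{l-2}}$. For $I\in{\cal I}_l$, let $\Lambda_I$ be the symmetric tent function of height $1$ supported on $I$. Fix $K$. For $4\le l\le K$ and $I\in{\cal I}_l$, take independent standard normal variables $g^I_i$, $i\in\Z$, and put
$$
Y^I_i\ :=\ \sum_{r\in G_l}w_r\,{\rm sign}\big(g^I_{i-2^r+1}+\cdots+g^I_i\big).
$$
Given the $g^I_i$, let the $X_i$ be independent with d.f.s $t+\sum_IY_i^I\Lambda_I(t)$. These functions are increasing, since $|Y^I_i|\le a_l^2$, the slopes of $\Lambda_I$ are $\pm2/a_l$, and $\sum_{l\ge4}2a_l<1$. Clearly A$_2$ holds, and (B1) holds with $N_m=1$.

Let $\F_i$ be generated by all variables up to time $i$. The terms of $Y_k^I$ with $2^r\le k$ have zero conditional mean given $\F_0$, and at most one tent of each level is nonzero at a given $t$. Hence $\phi(k)\le\sum_{r:\,2^r>k}w_r\le u_k$.

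Put $Z^I:=n^{-1/2}\sum_{i=1}^nY^I_i$. The signs with index $r$ are $(2^r-1)$-dependent, so $\|Z^I\|_2\le\sqrt2\,\mu_l$. This gives $\var S_n(t)\le n+2n\sum_{l\ge4}\mu_l^2\le3n$, which is (B2). By the central limit theorem for finitely dependent sequences, $Z^I$ converges in law to a centered normal variable with some variance $s_l^2$. Its covariance with $n^{-1/2}\sum_{i=1}^ng_i^I$ tends to
$$
\sum_{r\in G_l}w_r\,\E|g^I_1+\cdots+g^I_{2^r}|\ =\ \sqrt{2/\pi}\,\mu_l,
$$
so $s_l\ge\sqrt{2/\pi}\,\mu_l$.

Start from $I_3:=[0,1/4]$. Let $I_l$ maximize $Z^I$ among the $2^{2^{l-3}-1}$ intervals of ${\cal I}_l$ in the middle half of $I_{l-1}$, taking the leftmost one in case of a tie. Let $t^*$ be the midpoint of $I_K$. Then $1/2\le\Lambda_{I_l}(t^*)\le1$ for $4\le l\le K$. Given the $g^I_i$, the variable $n^{-1/2}S_n(t^*)$ has variance at most $1$ and mean at least $\sum_{l=4}^K\{(Z^{I_l})^+/2-(Z^{I_l})^-\}$. As $n\to\infty$, this sum converges in law to
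$$
\sum_{l=4}^Ks_l\big(\Xi_l^+/2-\Xi_l^-\big),
$$
where the $\Xi_l$ are independent and $\Xi_l$ is the maximum of $2^{2^{l-3}-1}$ independent standard normal variables. By the Borel--Cantelli lemma, almost surely $\Xi_l\ge2^{l/2}/4$ for all large $l$. The last sum therefore tends to infinity almost surely as $K\to\infty$. Taking first $K$ and then $n$ large gives (B3), and Lemma \ref{lem:mix} completes the proof. \hfill$\Box$

\medskip
Repeating the single coordinate turns these examples into $d$-dimensional ones. Together with Theorem \ref{thm:suff}, this gives the characterization announced in the Introduction.

\begin{cor}\label{cor:iff}
Let $u_k\ge0$ be nonincreasing. Let $\gamma\in\{\phi,\beta\}$ and $d\ge1$, or let $\gamma=\alpha$ and $d=1$. Donsker's theorem holds for every stationary ergodic sequence in $\R^d$ with $\gamma(k)\le u_k$, $k\ge1$, if and only if $u_k$ satisfies the corresponding condition \eqref{Cphi}, \eqref{Cbeta} or \eqref{Calpha}. In particular, each of the bounds
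$$
\phi(k)=O\big(k^{-1/2}(\log k)^{-x}\big),\qquad\beta(k)=O\big(k^{-1}(\log k)^{-y}\big),\qquad\alpha(k)=O\big(k^{-1}(\log k)^{-z}\big)
$$
guarantees the theorem exactly when $x>3/2$, $y>2$ and $z>3$, respectively.
\end{cor}

\begin{rem}{\rm
Passing to the natural filtration can only decrease the coefficients, so the examples do not rely on an enlarged past. For $\gamma=\beta$ and $u_k=1/((k+1)\log^2(k+1))$ the coefficients are summable, and the finite-dimensional distributions converge by \cite{DR00}. Nevertheless, by \eqref{fail}, a Kolmogorov--Smirnov test with any fixed critical value rejects the true marginal law with probability at least $1/2-o(1)$ along a subsequence.}
\end{rem}

\begin{rem}{\rm
Corollary \ref{cor:iff} characterizes rates; an individual sequence may satisfy Donsker's theorem even though its coefficients decay slowly. We do not determine the exact rate for $\alpha$ when $d\ge2$, or for the two-point coefficients of \cite{Ded10,DP07}.}
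\end{rem}

\section{Reversible Markov chains}

Let $\{\xi_i\}$ be a stationary ergodic reversible Markov chain on a general state space, and let $X_i=f(\xi_i)$ be real-valued. Put
$$
\rho(k)\ :=\ \sup_t\big|\cov\big(\1(X_0\le t),\1(X_k\le t)\big)\big| .
$$
If $\sum_k\rho(k)<\infty$, the theorem of Kipnis and Varadhan \cite{KV86} gives the invariance principle for each fixed $t$. Uniform limit theorems for Markov chains usually assume Harris recurrence and moment conditions on regeneration times, as in \cite{Lev88}. The next result uses covariances alone, and shows that uniformity in $t$ raises the critical exponent from $1$ to $3/2$.

\begin{thm}\label{thm:rev}
{\rm (i)} If $\rho(k)=O(k^{-a})$ for some $a>3/2$, then Donsker's theorem holds.

\noi{\rm (ii)} There are a stationary ergodic reversible chain and a function $f$ such that $X_0$ is uniform on $[0,1]$, $\rho(k)=O(k^{-3/2})$, and \eqref{fail} holds.
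\end{thm}

\noi{\sc Proof.} (i) Let $\F_i:=\sigma(\xi_j,\,j\le i)$. The transition operator is self-adjoint, so
$$
\|\P(X_k\le t\,|\,\F_0)-F(t)\|_2^2\ =\ \cov\big(\1(X_0\le t),\1(X_{2k}\le t)\big)\ \le\ \rho(2k).
$$
After the transform of Remark \ref{rem:unif}, inequality \eqref{interp} with $p=2$ gives $\|b_k\|_2\le(3\rho(2k))^{1/3}=O(k^{-a/3})$. Since $a/3>1/2$, Theorem \ref{thm:suff}(i) applies.

\smallskip
(ii) We construct the components of Assumption B. Fix an integer $R$ and $0<\delta<1$. Consider the chain $(\tau_i,\varepsilon_{1,i},\ldots,\varepsilon_{R,i},U_i)$ with independent coordinates, where $\tau_i$ is uniform on $[1/4,3/4]$, $\varepsilon_{r,i}$ is uniform on $\{-1,1\}$, and $U_i$ is uniform on $[0,1]$. At each step these coordinates are redrawn from their stationary laws with probabilities $\delta$, $4^{-r}$ and $1$, respectively, and are otherwise kept. This chain is reversible and is a stationary function of an i.i.d.\ sequence.

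Put $c_r:=2^{-r-2}$ and $\Lambda_r(x):=\min\{c_r,(2c_r-|x|)^+\}$. The derivatives of the $\Lambda_r$ are bounded by $1$ and are nonzero on disjoint subsets of $[-1/4,1/4]$. Hence
$$
t\ \mapsto\ t+\sum_{r=1}^R\varepsilon_{r,i}\Lambda_r(t-\tau_i)
$$
is a d.f.\ on $[0,1]$. Let $X_i$ be its $U_i$-quantile. Then $X_i$ is uniform. For $k\ge1$, the covariance of $\1(X_0\le t)$ and $\1(X_k\le t)$ is nonnegative and equals
$$
\sum_{r=1}^R(1-4^{-r})^k\,\E\Lambda_r(t-\tau_0)\Lambda_r(t-\tau_k)\ \le\ 8\sum_{r\ge1}{\rm e}^{-k4^{-r}}c_r^3\ \le\ Ck^{-3/2},
$$
where $C$ does not depend on $R$, $\delta$ or $t$. This proves (B2).

With probability at least $1-n\delta$ we have $\tau_1=\cdots=\tau_n$. On this event, given all the $\tau_i$ and $\varepsilon_{r,i}$, the variable $S_n(\tau_1)$ has variance at most $n$ and mean $Z_n:=\sum_{i=1}^n\sum_{r=1}^Rc_r\varepsilon_{r,i}$. The law of $Z_n$ does not depend on $\delta$. As $n\to\infty$, $n^{-1/2}Z_n$ converges to a centered normal law with variance
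$$
\sum_{r=1}^Rc_r^2(2\cdot4^r-1)\ \ge\ R/16 .
$$
Choosing $R$ large, then $n$ large, and then $\delta$ small gives (B3).

Now apply Lemma \ref{lem:mix}. The resulting sequence is a function of the chain formed by all the component chains and $\{\nu_i\}$. This chain is reversible, being a product of independent reversible chains, and it is ergodic, being a function of an i.i.d.\ sequence. The bound on $\rho(k)$ follows from \eqref{covmix}. \hfill$\Box$

\section{Appendix: proofs of the auxiliary statements}

We need the smoothness of the $\ell^p$ norm. Let $p\ge2$, let $|\cdot|$ be the norm of $\ell^p(\T)$, and put $\psi(x):=|x|^2$. The second derivative of $\psi$ at any $x\ne0$ satisfies $0\le D^2\psi(x)(y,y)\le2(p-1)|y|^2$, see \cite[Proposition 2.1]{Pin94}. By Taylor's formula and the Cauchy--Schwarz inequality,
\begin{eqnarray}
\psi(x+y)&\le&\psi(x)+\langle\nabla\psi(x),y\rangle+(p-1)|y|^2,\label{sm1}\\
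|\langle\nabla\psi(x)-\nabla\psi(x'),y\rangle|&\le&2(p-1)\,|x-x'|\,|y| .\label{sm2}
\end{eqnarray}
In particular, martingale differences $d_j$ in $\ell^p(\T)$ satisfy $\E|\sum_jd_j|^2\le(p-1)\sum_j\E|d_j|^2$.

\medskip
\noi{\sc Proof of Proposition \ref{prop:max}.} Take $p:=2\log|\T|$, so that $\max_t|x(t)|\le|x|\le\sqrt{\rm e}\max_t|x(t)|$. We regard $A_q$ and $R_m^q$ as random elements of $\ell^p(\T)$, and prove the bound separately for $\eta_1$ and $\eta_2$, each assumed finite.

\smallskip
\noi{\it The bound with $\eta_1$.} This is a variant of the dyadic argument of Peligrad, Utev and Wu \cite{PUW07} and Cuny \cite{Cuny17}. Let $Y$ be bounded and $\F_0$-measurable, write $Y_i:=Y\circ T^i$, and let $r\ge1$. Then
$$
(Y-Q^rY)\circ T^i\ =\ (Y_i-Y_{i+r})+\big(Y_{i+r}-\E(Y_{i+r}\,|\,\F_i)\big).
$$
Split the indices $0\le i<n$ into residue classes modulo $r$. There are $r\wedge n$ nonempty classes, each with at most $J:=\lceil n/r\rceil$ elements. Within a class, the first terms telescope, so the maximum of their partial sums has $L^2$ norm at most $2\sqrt{J+1}\,\|\,|Y|\,\|_2$. The second terms are martingale differences. By Doob's inequality, the maximum of their partial sums has $L^2$ norm at most $4\sqrt{(p-1)J}\,\|\,|Y|\,\|_2$. Since $(r\wedge n)\sqrt J\le\sqrt{2rn}$,
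\begin{equation}\label{res}
\Big\|\max_{m\le n}\Big|\sum_{i=0}^{m-1}(Y-Q^rY)\circ T^i\Big|\Big\|_2\ \le\ C\sqrt{prn}\ \|\,|Y|\,\|_2 .
\end{equation}

Now $A_r-A_{2r}=\frac12(A_r-Q^rA_r)$ and $\|\,|A_r|\,\|_2\le\sqrt{\rm e}\,r^{-1}\sum_{k\le r}\|b_k\|_2$. The last expression tends to zero as $r\to\infty$, because $\eta_1(q)<\infty$. Hence
$$
A_q\ =\ \frac12\sum_{r\in\{q,2q,4q,\ldots\}}(A_r-Q^rA_r)\qquad\text{in }L^2 .
$$
Applying \eqref{res} to each term gives
$$
\Big\|\max_{m\le n}|R_m^q|\Big\|_2\ \le\ C\sqrt{pn}\sum_{r\in\{q,2q,4q,\ldots\}}r^{-1/2}\sum_{k\le r}\|b_k\|_2\ \le\ C\sqrt{pn}\,\eta_1(q).
$$

\smallskip
\noi{\it The bound with $\eta_2$.} We apply the telescoping argument of Dedecker and Merlev\`ede \cite{DM15} to the sums reflected at zero, so as to obtain the maximum directly. Let $Y:=A_q$ and $Y_i:=Y\circ T^i$. Define $W_0:=0$ and $W_{i+1}:=(W_i+Y_i)^+$ coordinatewise. Then
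$$
W_n(t)\ =\ R^q_n(t)-\min_{0\le m\le n}R^q_m(t).
$$
Also, $W_{i+1}$ is $\F_i$-measurable and $|W_{i+1}-W_i|\le|Y_i|$. By \eqref{sm1},
$$
\psi(W_{i+1})\ \le\ \psi(W_i+Y_i)\ \le\ \psi(W_i)+\langle\nabla\psi(W_i),Y_i\rangle+(p-1)|Y_i|^2 .
$$
Write $\nabla\psi(W_i)=\sum_{0\le j<i}(\nabla\psi(W_{j+1})-\nabla\psi(W_j))$, condition the $j$th term on $\F_j$, and use \eqref{sm2}. Summing over $i$, we obtain
$$
\E|W_n|^2\ \le\ 2(p-1)n\sum_{k\ge0}\E\big(|Y|\,|Q^kY|\big).
$$
Here $|Y|\le\sqrt{\rm e}$ and $\E|Q^kY|\le\sqrt{\rm e}\,q^{-1}\sum_{j=1}^q\beta(k+j)$. Therefore $\E|W_n|^2\le2{\rm e}(p-1)n\,\eta_2(q)^2$.

The same bound holds for the process $W'_n$ built from $-Y$. Finally, $W_n(t)+W_n'(t)$ is the range of $\{R^q_m(t),\,0\le m\le n\}$, which dominates $\max_{m\le n}|R^q_m(t)|$. This proves the proposition. \hfill$\Box$

\medskip
\noi{\sc Proof of Lemma \ref{lem:mix}.} Since the $N_m$ are pairwise coprime, the phases together form an ergodic rotation of $\prod_m\Z/N_m\Z$. Its product with a Bernoulli shift is ergodic. So A$_1$ holds, with $\F_i$ generated by all the $\F_i^{(m)}$ and by $\nu_j$, $j\le i$. Assumption A$_2$ is clear. By independence, for $k\ge1$,
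$$
\P(X_k\le t\,|\,\F_0)-t\ =\ \sum_m2^{-m}\big(\P(X^{(m)}_k\le t\,|\,\F^{(m)}_0)-t\big),
$$
which gives the bound on the coefficients. Conditioning on $\nu_0$ and $\nu_k$ gives \eqref{covmix}.

To prove \eqref{fail}, fix $m$ and let $n=n_m$. By (B3) and right-continuity, there is a rational-valued $t^*$, depending only on the $m$th component, such that $|S_n^{(m)}(t^*)|>4^m\sqrt n$ with probability at least $1/2$. Given all the components, $S_n(t^*)-\sum_l2^{-l}S_n^{(l)}(t^*)$ is a sum of $n$ independent centered variables with variances at most $1$. Given the $m$th component, the variables $S_n^{(l)}(t^*)$, $l\ne m$, are independent and centered, with variances at most $C_0n$. Hence
$$
\E\big(S_n(t^*)-2^{-m}S_n^{(m)}(t^*)\big)^2\ \le\ (1+C_0)n,
$$
and Chebyshev's inequality yields
$$
\P\big(|S_{n_m}|_\infty>2^{m-1}\sqrt{n_m}\big)\ \ge\ \frac12-4^{1-m}(1+C_0).
$$
Since $|S_n^{(m)}|_\infty\le n$, condition (B3) forces $n_m>16^m$. Letting $m\to\infty$ gives \eqref{fail}. \hfill$\Box$

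\end{document}
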